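\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Fb}{\mathcal{F}_{\mathrm{b}}}
\newcommand{\Hfin}{\mathcal{H}_{\mathrm{fin}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Hm}{\tilde{H}_{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sc A short proof that the Nelson model with a quartic perturbation has a ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hidaka proved that the Nelson Hamiltonian of a confined particle, with an interaction quartic in the field, is self-adjoint and has a ground state at every coupling strength. We give a short, self-contained proof. The ground state comes from one inequality for approximate eigenvectors, so no ground state of a massive or cutoff Hamiltonian has to be constructed. The dispersion relation need only be measurable and positive almost everywhere, and the exponent $5/4$ in Hidaka's infrared condition is lowered to $1$.
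\end{abstract}

\section{Introduction}
In the Nelson model \cite{N} a particle with Hamiltonian $K=-\Delta+V$ is coupled linearly to a scalar Bose field with energy $\Hf=d\Gamma(\omega)$. We study the variant
\begin{equation}
H=K+\Hf+P(\phi(\rho)),\qquad P(t)=\sum_{j=1}^{4}c_{j}t^{j},\quad c_{4}>0,
\end{equation}
where $\phi(\rho)$ is the field smeared by a function $\rho(x,k)$ and $K$ has a compact resolvent. Hidaka \cite{Hi} established the following for all real $c_{1},c_{2},c_{3}$ and all $c_{4}>0$:
\begin{itemize}
\item[(1)] $H$ is semibounded and self-adjoint on $D(K)\cap D(\Hf)\cap D(\phi(\rho)^{4})$;
\item[(2)] if $\omega^{-5/4}\sup_{x}|\rho(x,\cdot)|\in L^{2}$, then $H$ has a ground state, that is, $\inf\sigma(H)$ is an eigenvalue.
\end{itemize}
Our purpose is to give a simpler proof of (2). It requires only $\sup_{x}\Vert\omega^{-1}\rho(x,\cdot)\Vert_{L^{2}}<\infty$ in the infrared. We prove (1) as well, so that the argument rests only on textbook operator theory and the elementary formulas in the Appendix.

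\medskip
({\bf Related work})
The non-perturbative operator proofs known to us have two stages. One first constructs ground states of regularized Hamiltonians, and then removes the regularization by a compactness argument.

{\bf [Linear and minimal coupling]}
For massive bosons, ground states are obtained by discretizing the field \cite{GJ2,Fr,AH,BFS}, by a partition of unity in Fock space \cite{DG,GLL}, or by positivity and hypercontractivity, as in \cite{HM}. Confined massless models with arbitrary linear coupling were treated by Spohn \cite{Sp}, with functional integrals, and by G\'erard \cite{Ge}, who localizes the bosons of the cutoff ground states by the pull-through formula. Griesemer, Lieb and Loss \cite{GLL} obtain compactness from regularity in the boson momenta; see \cite{HM,HHS} for later forms of that argument.

{\bf [Polynomial coupling]}
Hidaka \cite{Hi} carries out the first stage by the method of \cite{DG} and the second by that of \cite{Ge}. The exponent $5/4$ arises there from a rate of convergence for the cutoff energies and resolvents. The closest later work that we know is by Dam and M{\o}ller \cite{DM}. They treat polynomial interactions with a two-level system in place of the particle, under the infrared condition with exponent $1$ and without smoothness of $\omega$. They prove an HVZ theorem and follow the scheme of \cite{Ge}, with a simpler last step.

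\medskip
({\bf Strategy})
We omit the first stage. Let $E_{m}$ be the bottom of the spectrum of $\Hm=H+mN$, where $N$ is the number operator. Since $E_{m}$ belongs to the spectrum, there is a unit vector $\Psi_{m}$ in an algebraic core with
\[
\Vert(\Hm-E_{m})\Psi_{m}\Vert\leq m^{3}.
\]
We pair $(\Hm-E_{m})\Psi_{m}$ with $d\Gamma(T)\Psi_{m}$, where $T\geq0$ is a one-boson operator, commute once, and discard a non-negative term. The resulting inequality is Lemma \ref{l.key}. One choice of $T$ bounds the number of bosons in $\Psi_{m}$. A second choice shows that almost none of them lie outside a fixed finite-dimensional space of modes. Hence $\Psi_{m}$ has a non-zero weak limit point as $m\to0$, and this is a ground state. We use no information on the essential spectrum, no partition of unity in Fock space, no resolvent of an interacting Hamiltonian, and no regularity in $k$.

Several ingredients have earlier sources. Lemma \ref{l.key} combines the commutator behind the pull-through formula \cite{Fr,BFS,Ge} with an approximate form of the ground state condition $\langle B^{*}[H,B]\rangle\geq0$ of statistical mechanics \cite[Section 5.3]{BR}. Rounding $\omega$ to a step function comes from the discretization method, although here it is done only in $T$ and not in the Hamiltonian. The closing weak limit argument is G\'erard's \cite{Ge}, with a finite rank projection as the compact operator. For (1) we claim no new idea. Lemma \ref{l.esa} is the case of Arai's theorem \cite{A} used in \cite{Hi}, proved directly by the usual cutoff argument for Jacobi matrices. Lemma \ref{l.apriori} is a condensed form of the double commutator estimate of \cite[Theorem 3.4]{Hi}, a technique that goes back to Glimm and Jaffe \cite{GJ1}.

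Section 2 sets up the model and states the theorems. Section 3 proves (1). Section 4 introduces the vectors $\Psi_{m}$ and the inequality they satisfy, and Section 5 deduces (2).

\section{Definition of the model}
\subsection{Preliminaries}
Inner products are antilinear in the first argument. Let $\Fb$ be the boson Fock space over $\h=L^{2}(\R^{d}_{k})$, with vacuum $\Omega$, creation and annihilation operators $a^{\dagger}(f)$ and $a(f)$, and second quantizations $\Gamma(\cdot)$ and $d\Gamma(\cdot)$. We put $N=d\Gamma(1)$ and write $\phi(f)$ for the self-adjoint closure of $(a(f)+a^{\dagger}(f))/\sqrt{2}$. The state space is
\[
\cH=L^{2}(\R^{d}_{x})\otimes\Fb=L^{2}(\R^{d}_{x};\Fb),
\]
and $\hat{\cH}$ is the subspace of vectors with only finitely many non-zero $n$-boson components $\Psi^{(n)}$. We collect the pointwise annihilation operators into one map $A:\hat{\cH}\to L^{2}(\R^{d}_{k};\cH)=\h\otimes\cH$,
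\[
(A\Psi)(k)^{(n)}(x,k_{1},\dots,k_{n})=\sqrt{n+1}\,\Psi^{(n+1)}(x,k,k_{1},\dots,k_{n}).
\]
Identity factors are omitted. In particular, on $\h\otimes\cH$ one-boson operators act on the first factor and operators in $\cH$ act on the second. For $g\in L^{\infty}(\R^{d}_{x};\h)$ we write $\Vert g\Vert_{\infty}=\operatorname{ess\,sup}_{x}\Vert g_{x}\Vert$, and $g\otimes\Psi\in\h\otimes\cH$ denotes the function $x\mapsto g_{x}\otimes\Psi(x)$.

\subsection{The Hamiltonian}
Let $\omega:\R^{d}_{k}\to[0,\infty)$ be measurable, and set $\Hf=d\Gamma(\omega)$ and $H_{0}=K+\Hf$. Given $\rho_{x}=\rho(x,\cdot)\in\h$, let $\phi=\int^{\oplus}\phi(\rho_{x})\,dx$. After rescaling $\rho$ we may assume that
\[
P(t)=t^{4}+c_{3}t^{3}+c_{2}t^{2}+c_{1}t,\qquad c_{1},c_{2},c_{3}\in\R.
\]
The Hamiltonian is the symmetric operator
\[
H=H_{0}+P(\phi),\qquad D(H)=D(H_{0})\cap D(\phi^{4}).
\]
Fix any core $\mathcal{D}\subset\h$ for $\omega$, and let
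\[
\Hfin=\operatorname{span}\{f\otimes a^{\dagger}(h_{1})\cdots a^{\dagger}(h_{n})\Omega\mid n\geq0,\ f\in D(K),\ h_{i}\in\mathcal{D}\}.
\]

\subsection{Hypotheses and main theorems}
We write $\partial_{j}=\partial/\partial x_{j}$, $p=-i\nabla_{x}$ and $V_{-}=\max\{0,-V\}$.

\begin{hypothesis}[The particle]\label{h.K}
$V$ is real, and $K=-\Delta+V$ is self-adjoint on $D(-\Delta)\cap D(V)$, non-negative, and has a compact resolvent. For some $0<\alpha<1$ and $\beta>0$,
\[
\Vert V_{-}^{1/2}u\Vert^{2}\leq\alpha\Vert|p|u\Vert^{2}+\beta\Vert u\Vert^{2},\qquad u\in D(|p|)\cap D(V_{-}^{1/2}).
\]
\end{hypothesis}

\begin{hypothesis}[The coupling function]\label{h.rho}
The map $x\mapsto\rho_{x}$ and its first weak derivatives belong to $L^{\infty}(\R^{d}_{x};\h)$, and for some $M<\infty$,
\[
\Vert(1+\omega)\rho\Vert_{\infty}+\sum_{j=1}^{d}\Vert(1+\omega^{-1/2})\partial_{j}\rho\Vert_{\infty}\leq M.
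\]
Here $\omega^{-1/2}f\in\h$ is understood to imply that $f=0$ almost everywhere on $\{\omega=0\}$.
\end{hypothesis}

\begin{hypothesis}[Infrared regularity]\label{h.IR}
$\omega>0$ almost everywhere, and $\Vert\omega^{-1}\rho\Vert_{\infty}<\infty$.
\end{hypothesis}

\begin{theorem}\label{t.sa}
Under Hypotheses \ref{h.K} and \ref{h.rho}, $H$ is self-adjoint, $H\geq\min P$, and $\Hfin$ is a core for $H$.
\end{theorem}

\begin{theorem}\label{t.gs}
Under Hypotheses \ref{h.K}, \ref{h.rho} and \ref{h.IR}, $E=\inf\sigma(H)$ is an eigenvalue of $H$.
\end{theorem}

\begin{rem}
These statements contain Theorems 2.6 and 2.7 of \cite{Hi}. Hypothesis \ref{h.K} is assumed there. The weighted conditions on $\rho$ and $\nabla_{x}\rho$ are imposed there with the supremum over $x$ inside the $L^{2}(\R^{d}_{k})$ norm, which is stronger. They give Hypothesis \ref{h.rho}. For the ground state, \cite{Hi} also assumes that $\omega$ vanishes only at $0$ and that $\omega^{-5/4}\sup_{x}|\rho(x,\cdot)|\in L^{2}$. This gives Hypothesis \ref{h.IR}, because $\omega^{-1}\leq1+\omega^{-5/4}$. Finally, \cite{Hi} takes $\mathcal{D}=C_{\mathrm{c}}^{\infty}(\R^{d})$. This space is a core for $\omega$ whenever it lies in $D(\omega)$, since $(1+\omega^{2})\,dk$ is then a Radon measure.
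\end{rem}

\section{Self-adjointness of $H$}
In this section and the next we assume Hypotheses \ref{h.K} and \ref{h.rho}. In this section $C$ denotes constants depending only on $d,\alpha,\beta,M$ and $P$. Since $H_{0}\geq0$, we have $H\geq\min P$ on $D(H)$.

\begin{lem}\label{l.esa}
The restriction of $H$ to $\Hfin$ is essentially self-adjoint.
\end{lem}

\begin{proof}
Choose $c$ with $H+c\geq1$. It suffices to show that every $u\perp(H+c)\Hfin$ vanishes. Write $u_{n}=u^{(n)}$, and let $B_{nl}=B_{ln}^{*}$ be the block of $P(\phi)$ from the $l$-boson sector to the $n$-boson sector. By Proposition \ref{p.fock} (1), $\Vert B_{nl}\Vert\leq C(n+1)^{2}$, and $B_{nl}=0$ for $|n-l|>4$. The $n$-boson vectors in $\Hfin$ form a core for $H_{0}$ in that sector. Testing $u$ against them gives
\[
u_{n}\in D(H_{0}),\qquad(H_{0}+c)u_{n}=-\sum_{l}B_{nl}u_{l}.
\]
For $L\geq1$ put $\chi_{n}=\min\{1,\max\{0,2-n/L\}\}$ and $v=\sum_{n}\chi_{n}u_{n}\in D(H)$. Then
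\begin{align*}
\Vert v\Vert^{2}\leq(v,(H+c)v)&=\sum_{n,l}(\chi_{n}\chi_{l}-\chi_{n}^{2})(u_{n},B_{nl}u_{l})\\
&=-\frac{1}{2}\sum_{n,l}(\chi_{n}-\chi_{l})^{2}\Re(u_{n},B_{nl}u_{l}).
\end{align*}
Every non-zero term has $L-4\leq n,l\leq2L+4$, $(\chi_{n}-\chi_{l})^{2}\leq16L^{-2}$ and $\Vert B_{nl}\Vert\leq CL^{2}$. Hence $\Vert v\Vert^{2}\leq C\sum_{n\geq L-4}\Vert u_{n}\Vert^{2}$. Letting $L\to\infty$ gives $u=0$.
\end{proof}

\begin{lem}\label{l.apriori}
For $\Psi\in\Hfin$,
\[
\Vert H_{0}\Psi\Vert+\Vert\phi^{4}\Psi\Vert\leq C(\Vert H\Psi\Vert+\Vert\Psi\Vert).
\]
\end{lem}

\begin{proof}
Put $y=\Vert(1+\phi^{2})\Psi\Vert$ and $R=y(\Vert H_{0}\Psi\Vert+y)$. We claim that
\begin{equation}\label{e.cross}
\Re(H_{0}\Psi,\phi^{4}\Psi)\geq-CR.
\end{equation}
This implies the lemma. Indeed, it gives
\begin{align*}
\Vert H_{0}\Psi\Vert^{2}+\Vert\phi^{4}\Psi\Vert^{2}&\leq\Vert(H_{0}+\phi^{4})\Psi\Vert^{2}+CR\\
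&\leq2\Vert H\Psi\Vert^{2}+\tfrac{1}{2}\Vert H_{0}\Psi\Vert^{2}+C(\Psi,(1+\phi^{6})\Psi),
\end{align*}
and $C(1+t^{6})-\frac{1}{2}t^{8}$ is bounded above on $\R$.

To prove \eqref{e.cross}, let $\phi_{j}=\int^{\oplus}\phi(\partial_{j}\rho_{x})\,dx$. On each boson sector the map $(f,u)\mapsto\phi(f)u$ is bounded and real bilinear. By the Leibniz rule and Proposition \ref{p.fock} (3), $\phi$ therefore preserves $\hat{\cH}\cap D(|p|)\cap D(V)\cap D(\Hf)$, and $[\partial_{j},\phi]=\phi_{j}$ there. This justifies the computations below.

Let $X$ be $\omega^{1/2}A$ or $\partial_{j}$, let $F$ be a power of $\phi$, and put $G=[X,F]$. From $XF^{2}=F^{2}X+2FG+[G,F]$ we get, by completing the square,
\begin{equation}\label{e.square}
\Re(X\Psi,XF^{2}\Psi)=\Vert XF\Psi\Vert^{2}-\Vert G\Psi\Vert^{2}+\Re(X\Psi,[G,F]\Psi).
\end{equation}

First take $X=\omega^{1/2}A$ and $F=\phi^{n}$. Then $G\Psi=\frac{n}{\sqrt{2}}\,\omega^{1/2}\rho\otimes\phi^{n-1}\Psi$ and $[G,F]=0$, so
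\[
\Re(\Hf\Psi,\phi^{2n}\Psi)\geq\Vert\Hf^{1/2}\phi^{n}\Psi\Vert^{2}-Cy^{2},\qquad n=1,2.
\]
The case $n=2$ gives $\Re(\Hf\Psi,\phi^{4}\Psi)\geq-CR$. The case $n=1$ and Proposition \ref{p.fock} (3) give
\begin{equation}\label{e.phij}
\Vert\phi_{j}\phi\Psi\Vert^{2}\leq C\Vert(\Hf+1)^{1/2}\phi\Psi\Vert^{2}\leq CR.
\end{equation}

Next take $X=\partial_{j}$ and $F=\phi^{2}$. We have $[\phi_{j},\phi]=is_{j}$, where $s_{j}(x)=\Im(\partial_{j}\rho_{x},\rho_{x})$ is bounded by $M^{2}$. Thus $G=2\phi_{j}\phi-is_{j}$ and $[G,F]=4is_{j}\phi^{2}$. Put $\kappa(u)=\Vert|p|u\Vert^{2}+(u,Vu)$. Since $V$ commutes with $\phi$, summing \eqref{e.square} over $j$ and using \eqref{e.phij} yields
\[
\Re(K\Psi,\phi^{4}\Psi)\geq\kappa(\phi^{2}\Psi)-CR-Cy\Vert|p|\Psi\Vert.
\]
Hypothesis \ref{h.K}, applied to the components of $u$ in an orthonormal basis of $\Fb$, gives $\kappa(u)\geq(1-\alpha)\Vert|p|u\Vert^{2}-\beta\Vert u\Vert^{2}$. Hence $\kappa(\phi^{2}\Psi)\geq-\beta y^{2}$. As $\kappa(\Psi)=(\Psi,K\Psi)$, it also gives $\Vert|p|\Psi\Vert\leq C(\Vert H_{0}\Psi\Vert+y)$. So $\Re(K\Psi,\phi^{4}\Psi)\geq-CR$, and \eqref{e.cross} follows.
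\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sa}]
The closure $H'$ of $H|_{\Hfin}$ is self-adjoint by Lemma \ref{l.esa}. Since $H_{0}$ and $\phi^{4}$ are closed and $P(\phi)$ is $\phi^{4}$-bounded, Lemma \ref{l.apriori} shows that $H'\subset H$. As $H$ is symmetric, $H=H'$.
\end{proof}

\section{Approximate ground states of $\Hm$}
For $0<m\leq1$, let $\Hm$ be the Hamiltonian with $\omega$ replaced by $\omega_{m}=\omega+m$. Hypothesis \ref{h.rho} holds for $\omega_{m}$ with $2M$ in place of $M$, and $\mathcal{D}$ is a core for $\omega_{m}$. So Section 3 applies to $\Hm$, with constants independent of $m$. On the common core $\Hfin$ we have $\Hm=H+mN$, and therefore
\begin{equation}\label{e.Em}
E_{m}:=\inf\sigma(\Hm)=\inf_{\Psi\in\Hfin,\ \Vert\Psi\Vert=1}(\Psi,(H+mN)\Psi)\ \downarrow\ E\qquad(m\downarrow0).
\end{equation}
Because $E_{m}\in\sigma(\Hm)$ and $\Hfin$ is a core, we can choose
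\begin{equation}\label{e.approx}
\Psi_{m}\in\Hfin,\qquad\Vert\Psi_{m}\Vert=1,\qquad\Vert(\Hm-E_{m})\Psi_{m}\Vert\leq m^{3}.
\end{equation}
Put $\eta_{m}=P'(\phi)\Psi_{m}/\sqrt{2}$. From now on $C$ denotes constants depending only on $K,\omega,\rho$ and $P$. The operators $K$, $\Hf$ and $mN$ are non-negative and commute, so Lemma \ref{l.apriori} for $\Hm$ gives
\begin{equation}\label{e.bounds}
\Vert K\Psi_{m}\Vert+m\Vert N\Psi_{m}\Vert+\Vert\phi^{4}\Psi_{m}\Vert+\Vert\eta_{m}\Vert\leq C.
\end{equation}

\begin{lem}[Pull-through inequality]\label{l.key}
For every operator $T$ on $\h$ with $0\leq T\leq1/m$,
\[
\Re(A\Psi_{m},T\omega_{m}A\Psi_{m})\leq\Vert A\Psi_{m}\Vert\,\Vert T\rho\otimes\eta_{m}\Vert+Cm.
\]
\end{lem}

\begin{proof}
The vector $A\Psi_{m}$ is a finite sum of vectors $h\otimes\Theta$ with $h\in\mathcal{D}$ and $\Theta\in\Hfin$. The commutation relations in Proposition \ref{p.fock} (1) and (3) give
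\[
A(\Hm-E_{m})\Psi_{m}=(\Hm-E_{m})A\Psi_{m}+\omega_{m}A\Psi_{m}+\rho\otimes\eta_{m}.
\]
Take the inner product with $TA\Psi_{m}$. By Proposition \ref{p.fock} (2), \eqref{e.approx} and \eqref{e.bounds}, the left side has modulus
\[
|(d\Gamma(T)\Psi_{m},(\Hm-E_{m})\Psi_{m})|\leq m^{-1}\Vert N\Psi_{m}\Vert\,m^{3}\leq Cm.
\]
On the right side the first term is non-negative, because $T\otimes(\Hm-E_{m})\geq0$. The last term has modulus at most $\Vert A\Psi_{m}\Vert\,\Vert T\rho\otimes\eta_{m}\Vert$. Taking real parts finishes the proof.
\end{proof}

\section{Proof of the existence of a ground state}
We now assume Hypothesis \ref{h.IR} as well.

\begin{lem}[Boson number bound]\label{l.number}
$(\Psi_{m},N\Psi_{m})=\Vert A\Psi_{m}\Vert^{2}\leq C$.
\end{lem}

\begin{proof}
Lemma \ref{l.key} with $T=\omega_{m}^{-1}$ gives
\[
\Vert A\Psi_{m}\Vert^{2}\leq\Vert A\Psi_{m}\Vert\,\Vert\omega^{-1}\rho\Vert_{\infty}\Vert\eta_{m}\Vert+Cm\leq C\Vert A\Psi_{m}\Vert+C.\qedhere
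\]
\end{proof}

\begin{lem}[Reduction to finitely many modes]\label{l.modes}
For each $0<\epsilon\leq1$ there is an orthogonal projection $Q$ on $\h$, with $1-Q$ of finite rank, such that
\[
(\Psi_{m},d\Gamma(Q)\Psi_{m})\leq C(\epsilon+m)\qquad\text{for all }0<m\leq1.
\]
\end{lem}

\begin{proof}
Round $\omega(k)$ up to the nearest integer power of $1+\epsilon$, and call the result $\mu(k)$. Then $\omega\leq\mu\leq(1+\epsilon)\omega$ almost everywhere. Since $\mu$ takes countably many values, $\h$ has an orthonormal basis $e_{1},e_{2},\dots$ of eigenvectors of $\mu$. The projection $Q_{n}$ onto $\{e_{1},\dots,e_{n}\}^{\perp}$ commutes with $\mu$.

The functions $q_{n}(x)=\Vert Q_{n}\mu^{-1}\rho_{x}\Vert$ are bounded by $\Vert\omega^{-1}\rho\Vert_{\infty}$ and tend to $0$ almost everywhere. So $q_{n}\to0$ strongly as operators on $L^{2}(\R^{d}_{x})$. Since $(K+1)^{-1}$ is compact there, we can fix $n$ with $\Vert q_{n}(K+1)^{-1}\Vert\leq\epsilon^{4}$. Put $Q=Q_{n}$ and $q=q_{n}$. By \eqref{e.bounds}, $\Vert q\Psi_{m}\Vert\leq C\epsilon^{4}$. Distinguishing $|t|\leq1/\epsilon$ from $|t|>1/\epsilon$ shows that $P'(t)^{2}\leq C(\epsilon^{-6}+\epsilon^{2}t^{8})$. As $q$ commutes with $\phi$,
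\begin{equation}\label{e.qeta}
\Vert q\eta_{m}\Vert^{2}\leq C\left(\epsilon^{-6}\Vert q\Psi_{m}\Vert^{2}+\epsilon^{2}\Vert q\phi^{4}\Psi_{m}\Vert^{2}\right)\leq C\epsilon^{2}.
\end{equation}

Now take $T=Q(\mu+m)^{-1}$. The two factors commute, so $0\leq T\leq1/m$ and
\[
\Vert T\rho_{x}\Vert=\Big\Vert\frac{\mu}{\mu+m}\,Q\mu^{-1}\rho_{x}\Big\Vert\leq q(x).
\]
Moreover $Q-T\omega_{m}=Q\,\dfrac{\mu-\omega}{\mu+m}$ on $D(\omega)$, and this operator has norm at most $\epsilon$. Hence Lemma \ref{l.key} gives
\begin{align*}
(\Psi_{m},d\Gamma(Q)\Psi_{m})&=(A\Psi_{m},QA\Psi_{m})\\
&\leq\epsilon\Vert A\Psi_{m}\Vert^{2}+\Vert A\Psi_{m}\Vert\,\Vert q\eta_{m}\Vert+Cm.
\end{align*}
By Lemma \ref{l.number} and \eqref{e.qeta}, this is at most $C(\epsilon+m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.gs}]
Let $Q$ be as in Lemma \ref{l.modes}, let $\lambda>0$, and consider the product of commuting projections
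\[
\Pi=1_{[0,\lambda]}(K)\,1_{[0,\lambda]}(N)\,\Gamma(1-Q).
\]
It has finite rank, because it allows finitely many states of the particle and at most $\lambda$ bosons in finitely many modes. The operator $d\Gamma(Q)$ has spectrum in $\{0,1,2,\dots\}$, and $\Gamma(1-Q)$ is the projection onto its kernel. Thus
\[
1-\Pi\leq\lambda^{-1}K+\lambda^{-1}N+d\Gamma(Q).
\]
By \eqref{e.bounds} and Lemmas \ref{l.number} and \ref{l.modes},
\[
\Vert\Pi\Psi_{m}\Vert^{2}\geq1-C(\lambda^{-1}+\epsilon+m).
\]
Fix $\lambda$ and $\epsilon$ with $C(\lambda^{-1}+\epsilon)\leq1/2$, and choose $m_{i}\downarrow0$ such that $\Psi_{m_{i}}$ converges weakly to some $\Phi$. As $\Pi$ has finite rank, $\Vert\Pi\Phi\Vert^{2}\geq1/2$. In particular $\Phi\neq0$.

For $\Theta\in\Hfin$ we have $(\Hm-E_{m})\Theta\to(H-E)\Theta$ in norm, by \eqref{e.Em}. So \eqref{e.approx} gives
\[
((H-E)\Theta,\Phi)=\lim_{i\to\infty}((\tilde{H}_{m_{i}}-E_{m_{i}})\Theta,\Psi_{m_{i}})=\lim_{i\to\infty}(\Theta,(\tilde{H}_{m_{i}}-E_{m_{i}})\Psi_{m_{i}})=0.
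\]
Since $\Hfin$ is a core for the self-adjoint operator $H$, we conclude that $\Phi\in D(H)$ and $H\Phi=E\Phi$.
\end{proof}

\section{Appendix}
We list the standard facts on second quantization used above; see \cite{A18} or \cite[Sections VIII.10 and X.7]{RS}. When $f$ depends on $x$, they are applied for each $x$.

\begin{prop}\label{p.fock}
Let $f,g\in\h$ and $\Theta,\Psi\in\hat{\cH}$.
\begin{enumerate}
\item[(1)] $\phi(f)$ changes the boson number by $\pm1$, and $\Vert\phi(f)\Psi\Vert\leq\sqrt{2}\,\Vert f\Vert\,\Vert(N+1)^{1/2}\Psi\Vert$. Moreover,
\[
[\phi(f),\phi(g)]\Psi=i\Im(f,g)\Psi,\qquad A\phi(f)\Psi=\phi(f)A\Psi+\tfrac{1}{\sqrt{2}}f\otimes\Psi.
\]
\item[(2)] If $T$ is bounded and self-adjoint on $\h$, then
\[
(TA\Psi,A\Theta)=(d\Gamma(T)\Psi,\Theta),\qquad\Vert d\Gamma(T)\Psi\Vert\leq\Vert T\Vert\,\Vert N\Psi\Vert.
\]
\item[(3)] If $\Theta,\Psi\in D(\Hf)$, then
\begin{gather*}
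(\omega^{1/2}A\Psi,\omega^{1/2}A\Theta)=(\Hf\Psi,\Theta),\qquad A\Hf\Psi=(\Hf+\omega)A\Psi,\\
\Vert\phi(f)\Psi\Vert\leq\sqrt{2}\,\Vert(1+\omega^{-1/2})f\Vert\,\Vert(\Hf+1)^{1/2}\Psi\Vert.
\end{gather*}
If also $f\in D(\omega)$, then $\phi(f)\Psi\in D(\Hf)$ and $[\Hf,\phi(f)]\Psi=-i\phi(i\omega f)\Psi$.
\item[(4)] $H_{0}$ is self-adjoint on $D(K)\cap D(\Hf)$, is reduced by the boson sectors, and has $\Hfin$ as a core. For $u\in D(H_{0})$, both $\Vert Ku\Vert$ and $\Vert\Hf u\Vert$ are at most $\Vert H_{0}u\Vert$.
\end{enumerate}
\end{prop}

\end{document}
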